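\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{Ramsey goodness of trees of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $R(G,H)$ is the least order that forces a graph to contain $G$ or its complement to contain $H$. A connected graph $G$ is $H$-good if $R(G,H)$ equals Burr's lower bound $(|G|-1)(\chi(H)-1)+\sigma(H)$. Bounded degree trees are known to be $H$-good once their order is linear in $|H|$, but the correct dependence on the maximum degree has remained open.

We prove that an $n$-vertex tree of maximum degree $\Delta$ is $H$-good whenever $n\ge Cm(\Delta+\log^4|H|)$, where $m$ is the size of the largest color class of $H$ and $C$ is an absolute constant. For $\Delta\ge\log^4|H|$ this is best possible up to the value of $C$, for every chromatic number. The proof rests on an exact form of the tree embedding theorems of Friedman--Pippenger and Haxell. We also determine $R(T,K_{m,m})$ up to an absolute constant factor for every tree $T$ and every $m$.
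\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $\nu$ such that every graph on $\nu$ vertices contains $G$ or has $H$ in its complement. Exact values are rare, and many of the known ones come from one construction. Let $\sigma(H)$ be the least size of a color class in a proper coloring of $H$ with $\chi(H)$ colors. If $G$ is connected and $|G|\ge\sigma(H)$, then the disjoint union of $\chi(H)-1$ cliques of order $|G|-1$ and one clique of order $\sigma(H)-1$ shows that
\begin{equation}\label{burr}
R(G,H)\ge(|G|-1)(\chi(H)-1)+\sigma(H).
\end{equation}
This bound is due to Burr \cite{Bur}. Following Burr and Erd\H{o}s \cite{BE}, we call $G$ \emph{$H$-good} when it is attained.

Chv\'atal \cite{Ch} proved that all trees are $H$-good when $H$ is complete. For general $H$ the degrees of the tree must be restricted. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS85} showed that all sufficiently large bounded degree trees are $H$-good, and in \cite{EFRS84} they asked how $R(T,K_{m,m})$ behaves for such trees. Another of their problems, on arbitrary large trees versus a fixed complete multipartite graph, was recently solved by Li \cite{Li}.

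Much of the later work asks how large the first graph has to be in terms of $H$. Order linear in $|H|$ suffices for paths, by Pokrovskiy and Sudakov \cite{PSp}, and for cycles, by Kuang and Wang \cite{KW}. Balla, Pokrovskiy and Sudakov \cite{BPS} proved that an $n$-vertex tree of maximum degree $\Delta$ is $H$-good if $\chi(H)=k$ and $n\ge C_{\Delta,k}|H|\log^4|H|$. Montgomery, Pavez-Sign\'e and Yan \cite{MPY} confirmed their conjecture that $n\ge C_{\Delta,k}|H|$ is enough. Both theorems treat $\Delta$ and $k$ as constants. It is also shown in \cite{MPY} that one needs $n=\Omega(\Delta m/\log\Delta)$ when $H$ is the complete $k$-partite graph $K^k_m$ with parts of size $m$, and it is noted there that the upper bound is far from this. We allow all the parameters to grow together.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $H$ be a graph with $\chi(H)=k\ge2$, fix a proper $k$-coloring of $H$ with a class of size $\sigma(H)$, and let $m$ be the size of its largest class. Then every tree $T$ with maximum degree at most $\Delta$ and
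\[ |T|\ge Cm(\Delta+\log^4|H|) \]
is $H$-good.
\end{theorem}

In particular, the theorem of \cite{BPS} holds with an absolute constant, even for trees of maximum degree linear in $|T|/m$. This was known only for trees with $\Omega(\Delta m)$ leaves \cite{BPS}. The term $\Delta m$ is necessary, as we show by improving the lower bound of \cite{MPY} by a factor $\log\Delta$. Let $\Delta_k(n,m)$ be the largest $\Delta\le n-1$ such that every $n$-vertex tree of maximum degree at most $\Delta$ is $K^k_m$-good.

\begin{corollary}\label{threshold}
There are absolute constants $c,C>0$ such that for all $k\ge2$, $m\ge1$ and $n\ge Cm\log^4(km)$,
\[ c\,\frac nm\le\Delta_k(n,m)\le21\,\frac nm. \]
\end{corollary}

For $\Delta$ smaller than $\log^4|H|$ we do not obtain the sharp bound, and Theorem~\ref{main} does not imply the theorem of \cite{MPY}.

Chv\'atal's theorem follows from the fact that a graph in which every closed neighborhood has at least $n$ vertices contains all $n$-vertex trees. We derive Theorem~\ref{main} from an analogue in which vertices are replaced by sets. Write $N[S]$ for the union of a set $S$ and its neighbors. Call $G$ \emph{$(m,n)$-rich} if $|G|\ge m$ and $|N[S]|\ge n$ for every set $S$ of $m$ vertices.

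\begin{theorem}\label{rich}
There is an absolute constant $C$ such that if $\Delta\ge2$ and $G$ is an $(m,n)$-rich graph with $n\ge Cm(\Delta+\log^4|G|)$, then $G$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

Haxell's refinement \cite{Hax} of the Friedman--Pippenger theorem \cite{FP} gives this conclusion when sets of size $m$ have $n+\Omega(\Delta m)$ neighbors. Theorem~\ref{rich} removes the surplus entirely, and $K_{n-1}$ shows that $n$ cannot be lowered. The same neighborhood condition is used for cycles in \cite{PSc}, together with the assumption that the complement has no $K_{m,m}$.

Our last result has no restriction on the parameters. It answers the question from \cite{EFRS84} for all trees, up to a constant factor.

\begin{theorem}\label{order}
For every $\eta>0$ there is a constant $C_\eta$ such that for every $m\ge1$ and every $n$-vertex tree $T$ with maximum degree exactly $\Delta\ge2$,
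\[ \max\Big\{n,\ \frac{m\Delta}{32\log\Delta}\Big\}\le R(T,K_{m,m})\le(1+\eta)n+C_\eta\frac{m\Delta}{\log\Delta}. \]
\end{theorem}

Thus Burr's bound for $K_{m,m}$ is asymptotically correct as soon as $n$ is much larger than $\Delta m/\log\Delta$, while equality for all trees needs $n=\Omega(\Delta m)$.

\section{Overview}

\subsection*{Notation}

Logarithms are natural and $G^c$ is the complement of $G$. An $m$-set is a set of $m$ vertices. We put $N(S)=N[S]\setminus S$, adding a subscript when the graph is not clear. Note that in an $(m,n)$-rich graph $|N[S]|\ge n$ for all $S$ with $|S|\ge m$. A \emph{stem} of a tree is a vertex adjacent to a leaf. We often identify an embedded vertex with its image.

\subsection*{Proof outline}

The reduction of Theorem~\ref{main} to Theorem~\ref{rich} is short, so we give it first.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=|T|$ and let $G$ be a $T$-free graph on $(k-1)(n-1)+\sigma(H)\le|H|n$ vertices. Let $C_0$ be the constant in Theorem~\ref{rich}. If $n\le|H|^2$ then $\log|G|\le3\log|H|$. Otherwise $m<\sqrt n$ and $|G|\le n^{3/2}$. In both cases $n\ge C_0m(\Delta+\log^4|G|)$, provided $C$ is large. So every induced subgraph of $G$ with at least $m$ vertices has an $m$-set whose closed neighborhood in that subgraph has at most $n-1$ vertices. Choose such a set, delete its closed neighborhood, and do this $k-1$ times in all. At least $\sigma(H)$ vertices remain. They and the $k-1$ chosen sets are the parts of a complete $k$-partite subgraph of $G^c$, which contains $H$.
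\end{proof}

In Section~\ref{many} we prove Theorem~\ref{rich} for trees with at least $13\Delta m$ leaves. Section~\ref{few} treats the other trees. By removing layers of leaves, we may suppose that $T$ also has few stems, and then almost all of $T$ consists of long paths of vertices of degree two.

The main difficulty is that a rich graph may be huge and need not have edges between large sets, so there is no direct way to connect prescribed vertices. We extract the necessary structure from failed attempts to embed $T$ greedily. A first attempt, which prefers the vertices of a random set, can fail only by filling a \emph{cluster}. This is a set $A$ of slightly fewer than $n$ vertices that is almost dominated by each of its $m$-sets. A second attempt, which tries to leave $A$, shows that there is no large matching between $A$ and the rest of the graph. Richness then gives exactly $n-|A|$ outside vertices with two private neighbors each in $A$. We embed $T$ onto these vertices and $A$, using perfect matchings and a linking structure from \cite{HMMP}.

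The lower bounds and Theorem~\ref{order} are proved in Section~\ref{bip}.

\section{Embedding a tree with many leaves}\label{many}

The arguments of this section are those of \cite{BPS}, adapted to rich graphs. We use the following form of Haxell's theorem, which is a special case of \cite[Lemma 3.1]{BPS}.

\begin{lemma}\label{haxell}
Let $G$ be a graph with $|N(S)|\ge5\Delta|S|$ whenever $|S|\le m$, and $|N(S)|\ge M+10\Delta m$ whenever $m\le|S|\le2m$. Let $T$ be a rooted tree with $|T|\le M$ and maximum degree at most $\Delta$. Then $T$ can be embedded in $G$ with its root at any given vertex, so that $|N(S)\setminus V(T)|\ge\Delta|S|$ for all $S\subseteq V(T)$ with $|S|\le m$.
\end{lemma}

Small sets in a rich graph can be made to expand by deleting a few vertices.

\begin{lemma}\label{clean}
Let $G$ be $(m,n)$-rich and let $d>0$ satisfy $2m(d+1)<n$. Then there is a set $X$ with $|X|<m$ and $|N(X)|\le d|X|$ such that $|N_{G-X}(S)|\ge d|S|$ for all $S\subseteq V(G)\setminus X$ with $|S|\le m$.
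\end{lemma}

\begin{proof}
Take $X$ of maximum size subject to $|X|\le2m$ and $|N(X)|\le d|X|$. Then $|N[X]|<n$, so $|X|<m$. For nonempty $S$ as in the statement, maximality gives
\[ d|X|+d|S|<|N(X\cup S)|\le d|X|+|N_{G-X}(S)|.\qedhere \]
\end{proof}

\begin{lemma}\label{leaves}
Let $G$ be $(m,n)$-rich and let $T$ be a tree with $3\le|T|\le n$ and maximum degree at most $\Delta$. If at most $n-13\Delta m$ vertices of $T$ are not leaves, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Let $T'$ be $T$ without its leaves, and take $X$ from Lemma~\ref{clean} with $d=5\Delta$. In $G-X$, sets of size between $m$ and $2m$ have at least $n-3m\ge|T'|+10\Delta m$ neighbors, so we can embed $T'$ there by Lemma~\ref{haxell}. Consider a set $S$ of stems. If $|S|\le m$, it has at least $\Delta|S|$ unused neighbors. If $|S|>m$, it has at least $n-|T'|$ unused neighbors in $G$, which is at least the total number of leaves. By Hall's theorem the leaves can be attached.
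\end{proof}

\section{Embedding a tree with few leaves}\label{few}

We need three tools. The first follows from Chernoff's inequality, which bounds the failure probability for a given $S$ by $2\nu^{-20|S|/3}$, and a union bound.

\begin{lemma}\label{chernoff}
Let $V$ be a set of size at most $\nu$, where $\nu\ge2$, and let $0<\eta\le1$. Form $P\subseteq V$ by including each element independently with probability $p$. Suppose that for each $S$ in some family of nonempty subsets of $V$ we are given $B_S\subseteq V$ with $p|B_S|\ge20\eta^{-2}|S|\log\nu$. Then with probability at least $1-\nu^{-3}$ we have $|B_S\cap P|=(1\pm\eta)p|B_S|$ for all $S$ in the family.
\end{lemma}

The second is a version of the online matching theorem of Feldman, Friedman and Pippenger \cite{FFP}. A proof is in the appendix.

\begin{lemma}\label{online}
Let $R\subseteq V(G)$ satisfy $|N(S)\cap R|\ge4\Delta|S|$ for all $S\subseteq V(G)$ with $|S|\le m$. Suppose that at most $m$ distinct vertices are revealed one at a time. Then each of them can be given a set of $\Delta$ neighbors in $R$, as soon as it is revealed, so that these sets are pairwise disjoint.
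\end{lemma}

The third is due to Hyde, Morrison, M\"uyesser and Pavez-Sign\'e. It is the case $D=100$ of Lemma~2.3 combined with Proposition~3.8 in the arXiv version of \cite{HMMP}.

\begin{lemma}\label{network}
There is a constant $K\ge1$ such that the following holds for every sufficiently large graph $G$ and every positive integer $s\le|G|/10^4$. Suppose that there is an edge between any two disjoint $s$-sets. Let $V_1,V_2$ be disjoint sets with $|V_1|=|V_2|\le|G|/(K\log^3|G|)$, such that $|N(U)\setminus(V_1\cup V_2)|\ge100|U|$ whenever $|U|\le2s$. Then there is a set $Q\subseteq V(G)\setminus(V_1\cup V_2)$ such that, for every bijection $\psi:V_1\to V_2$, the set $Q\cup V_1\cup V_2$ can be partitioned into paths of equal length, each joining some $v\in V_1$ to $\psi(v)$.
\end{lemma}

Throughout this section $\nu$ is an upper bound on $|G|$, and
\[ \gamma=10^{-8},\qquad\delta=12\gamma,\qquad\eps=\gamma^2,\qquad\ell=\lceil50K\log^3\nu\rceil. \]
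We assume that $\Delta\ge2$ and $\nu\ge n\ge Cm(\Delta+\log^4\nu)$, where $C$ is sufficiently large in terms of $\gamma$ and $K$. Hence
\begin{equation}\label{large}
\frac n{\Delta m},\qquad\frac n{m\ell\log\nu}\qquad\text{and}\qquad\ell\qquad\text{exceed any constant that we need.}
\end{equation}
This justifies each use of Lemma~\ref{chernoff} below. Most of the work lies in the following case.

\begin{proposition}\label{paths}
Let $G$ be $(m,n)$-rich. Let $T$ be an $n$-vertex tree with maximum degree at most $\Delta$, at most $\eps n$ leaves and at most $\eps n/\ell$ stems. Then $G$ contains $T$.
\end{proposition}

We prove this in Sections~\ref{s1}--\ref{s3}, assuming for a contradiction that $G$ does not contain $T$. Take $X$ from Lemma~\ref{clean} with $d=\eps n/m$, and replace $G$ by $G-X$. Then
\begin{enumerate}
\item[(G1)] $|N(S)|\ge\eps n|S|/m$ if $|S|\le m$;
\item[(G2)] $|N[S]|\ge(1-\eps)n$ if $|S|\ge m$;
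\item[(G3)] $|N[S]|\ge n$ if $|S|\ge2\eps n$.
\end{enumerate}
For (G3), note that fewer than $\eps n$ vertices had a neighbor in $X$. So $S$ contains an $m$-set whose neighborhood was not affected by the deletion.

\subsection{Finding a cluster}\label{s1}

Call $R\subseteq V(G)$ a \emph{reservoir} if it satisfies the hypothesis of Lemma~\ref{online} and $|N[S]\cap R|\le2\eps|N[S]|$ for every $m$-set $S$. By (G1), (G2) and Lemma~\ref{chernoff}, a random set containing each vertex with probability $\eps$ is a reservoir with probability at least $0.9$.

We will twice use the following \emph{greedy procedure} to embed a rooted subtree of $T$. Some vertices of $G$, including those of a reservoir $R$, are declared \emph{reserved}. A vertex is \emph{free} if it is neither reserved nor used. Put the root on a free vertex. Then process the vertices $x$ of the tree, parents before children, and place the children of $x$ one at a time. If $x$ has a free neighbor, the next child goes to a free neighbor, chosen by a rule that we will specify. If not, $x$ is \emph{stuck}, and we place its remaining children in $R$ using Lemma~\ref{online}. The procedure \emph{fails}, and stops, at the moment when an $m$th vertex gets stuck. In that case the stuck vertices form an $m$-set $S_0$ such that every vertex of $N[S_0]$ is used or reserved.

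Randomness is used to steer an embedding out of small neighborhoods in \cite{FGSS}, for graphs of given minimum degree. Here we do this by preferring a random set.

\begin{lemma}\label{cluster}
There is a set $A\subseteq V(G)$ with $(1-\delta)n\le|A|<n$ such that
\begin{enumerate}
\item[\rm(A1)] $|N(S)\cap A|\ge n|S|/(4m)$ for all $S\subseteq A$ with $|S|\le m$;
\item[\rm(A2)] $|N(S)\cap A|\ge(1-\delta)n$, and so $|A\setminus N(S)|\le\delta n$, for every $m$-set $S\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independently put each vertex in $R$ with probability $\eps$, in $Y$ with probability $\gamma$, and otherwise in neither. By Lemma~\ref{chernoff} we can fix an outcome in which $R$ is a reservoir and
\begin{equation}\label{sample}
|N[S]\cap Y|=(1\pm\gamma)\gamma|N[S]|\qquad\text{whenever }m\le|S|\le2m.
\end{equation}
Run the greedy procedure on $T$, with $R$ reserved, choosing a free neighbor in $Y$ whenever there is one. It must fail. Let $I$ be the set of used vertices, so $|I|<n$, and put $B=N[S_0]\subseteq I\cup R$. Then $|B\cap I|\ge(1-2\eps)|B|$. Together with (G2), this gives
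\[ |B|\le(1+3\eps)n,\qquad|B\setminus I|\le3\eps n,\qquad|I\setminus B|\le3\eps n. \]
By (\ref{sample}) and $\eps=\gamma^2$, it follows that
\begin{equation}\label{IY}
|I\cap Y|\le|B\cap Y|+3\eps n\le\gamma(1+5\gamma)n.
\end{equation}

Let $A_0$ be the set of $v\in I$ all of whose neighbors in $Y$ lie in $I$. Note that $S_0\subseteq A_0$. A vertex of $I\setminus A_0$ had a free neighbor in $Y$ at all times, so either it has a child in $Y$ or it has no embedded child. At most $\eps n$ vertices are of the second kind, since they lie above distinct leaves of $T$. Thus $|I\setminus A_0|\le2\gamma n$, and so $|B\setminus A_0|\le3\gamma n$.

Let $S\subseteq A_0$ be an $m$-set. Then $N[S\cup S_0]\cap Y\subseteq I\cap Y$, so (\ref{sample}) and (\ref{IY}) yield
\[ |N[S]\cup B|\le\frac{1+5\gamma}{1-\gamma}\,n\le(1+7\gamma)n. \]
By (G2) we get $|N[S]\cap B|\ge(1-8\gamma)n$, and therefore $|N[S]\cap A_0|\ge(1-11\gamma)n$. So $G[A_0]$ is $(m,(1-11\gamma)n)$-rich. Apply Lemma~\ref{clean} to it with $d=n/(4m)$, and let $A$ be the set of remaining vertices. Then (A1) holds, and every $m$-set in $A$ has at least $(1-11\gamma)n-2m\ge(1-\delta)n$ neighbors in $A$.
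\end{proof}

\subsection{Enlarging the cluster}\label{s2}

Fix $A$ as in Lemma~\ref{cluster}, and put $z=n-|A|\le\delta n$. We have to find $z$ further vertices that the tree can use.

\begin{lemma}\label{nomatching}
Every matching between $A$ and $V(G)\setminus A$ has fewer than $100\delta n$ edges.
\end{lemma}

\begin{proof}
Suppose that $M$ is such a matching with at least $100\delta n$ edges. Choose disjoint random sets $R\subseteq V(G)$ and $P\subseteq A$, each containing every eligible vertex with probability $\eps$, independently for different vertices. By Lemma~\ref{chernoff}, (A1) and Markov's inequality, we can fix an outcome with the following properties: $R$ is a reservoir, $|P|\le n/4$, at least half of the edges of $M$ avoid $R\cup P$, and
\begin{equation}\label{intoP}
|N(S)\cap P|\ge5\Delta|S|\qquad\text{for all }S\subseteq A\text{ with }|S|\le m.
\end{equation}
Let $A^*$ consist of the ends in $A$ of the edges of $M$ that avoid $R\cup P$, so $|A^*|\ge50\delta n$. The \emph{partner} of $v\in A^*$ is its neighbor in $M$.

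Root $T$, and let $x$ be a deepest vertex whose subtree has at least $10\delta n$ vertices. By adding the subtrees of its children to $x$ one at a time, we find a tree $T_1$ rooted at $x$ with $10\delta n\le|T_1|\le20\delta n$. The other edges of $T$ form a tree $T_2$ that meets $T_1$ only in $x$.

Run the greedy procedure on $T_1$, with $R\cup P$ reserved and $x$ placed in $A^*$. A child of a vertex $v\in A^*$ goes to the partner of $v$ if that is free. A child of a vertex in $A\setminus A^*$ goes to $A^*$ if possible. All other choices are arbitrary. The procedure cannot fail, because every $m$-set $S$ has $|N[S]\setminus R|\ge(1-3\eps)n>|T_1|+|P|$. Let $I$ be the image of $T_1$, and write
\[ b=|I\setminus A|,\qquad a^*=|I\cap A^*|,\qquad a=|(I\cap A)\setminus A^*|. \]
At most $\eps n$ vertices of $T_1$ have no child. If $v\in I\cap A^*$ has a child, then its partner is in $I$. Hence $a^*\le b+\eps n$. If $v\in(I\cap A)\setminus A^*$ has a child, then either it has a child in $A^*$, or all its neighbors in $A^*$ are in $I$. The latter holds for fewer than $m$ vertices, since by (A2) an $m$-set in $A$ has at least $49\delta n>|I|$ neighbors in $A^*$. Hence $a\le a^*+m+\eps n$. Altogether $|T_1|\le3b+4\eps n$, and so $b\ge3\delta n$.

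Let $A'=(A\setminus I)\cup\{x\}$, which contains $P$. For $S\subseteq A'$ with $m\le|S|\le2m$, (A2) gives
\[ |N(S)\cap A'|\ge(1-\delta)n-m-(|T_1|-b)\ge|T_2|+10\Delta m. \]
By this and (\ref{intoP}), Lemma~\ref{haxell} embeds $T_2$ in $G[A']$ with $x$ in its present position. So $G$ contains $T$, a contradiction.
\end{proof}

A \emph{cherry} is a path on three vertices whose ends are in $A$ and whose center is outside $A$.

\begin{lemma}\label{cherries}
For every $Z\subseteq A$ with $|Z|\ge200\delta n$, there are $z$ disjoint cherries with ends in $Z$.
\end{lemma}

\begin{proof}
Suppose that a maximal family of such cherries has fewer than $z$ members. Let $E$ be the set of their centers and let $Z'$ be $Z$ without their ends. Then $|A\cup E|<n$ and $|Z'|\ge198\delta n$. By (G3), all but at most $2\eps n$ vertices of $Z'$ have a neighbor outside $A\cup E$. By maximality, no vertex outside $A\cup E$ has two neighbors in $Z'$. This gives a matching that contradicts Lemma~\ref{nomatching}.
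\end{proof}

\subsection{Embedding the long paths}\label{s3}

We now embed $T$ onto $A$ and the centers of $z$ cherries. The combination of perfect matchings with Lemma~\ref{network} follows \cite{HMMP}.

\begin{proof}[Proof of Proposition~\ref{paths}]
Let $T^-$ be $T$ without its leaves. Call a vertex \emph{special} if it is a stem of $T$ or has degree at least three in $T^-$. Every leaf of $T^-$ is a stem of $T$, so there are at most $2\eps n/\ell$ special vertices. Deleting them from $T^-$ leaves at most $2\eps n/\ell$ paths, all of whose vertices have degree two in $T$. Cut from these as many disjoint segments of $\ell+2$ vertices as possible. Let $r$ be the number of segments, and let $x_i,y_i$ be the ends of the $i$th one. The segments miss at most $5\eps n$ vertices of $T$, so $n/(2\ell)\le r\le n/\ell$. Let $F$ be the forest obtained from $T$ by deleting the interiors of the segments. Then $|F|=n-r\ell\le6\eps n$.

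\medskip\noindent\textbf{Step 1: random sets.}
Choose disjoint sets $W,R_1,\dots,R_\ell\subseteq A$ by independently putting each vertex of $A$ in $W$ with probability $1/20$, and in each $R_i$ with probability $0.8r/n$. By (\ref{large}), $r/(m\log\nu)$ is large. So (A1), (A2) and Lemma~\ref{chernoff} with $\eta=1/20$ give an outcome in which, for every $i$,
\begin{enumerate}
\item[(R1)] $n/25\le|W|\le n/16$ and $|R_i|\le0.85r$;
\item[(R2)] every $S\subseteq A$ with $|S|\le m$ has at least $100|S|$ neighbors in $W$ and at least $|S|$ in $R_i$;
\item[(R3)] every $m$-set in $A$ has at least $0.7r$ neighbors in $R_i$.
\end{enumerate}
The set $Z$ of remaining vertices of $A$ has size at least $n/20$. By Lemma~\ref{cherries}, take $z$ disjoint cherries with ends in $Z$. Let $E$ be the set of their centers, so that $|A\cup E|=n$, and let $Z_1$ be $Z$ without their ends.

By (A2), $G[Z_1]$ is $(m,n/30)$-rich. We can join the components of $F$ into a tree of maximum degree at most $\Delta$, so Lemma~\ref{leaves} embeds $F$ in $G[Z_1]$. Using other vertices of $Z_1$, enlarge $R_1$ and $R_\ell$ to disjoint sets $L$ and $L'$ of size exactly $r$.

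\medskip\noindent\textbf{Step 2: the linking structure.}
Let $V_1=\{x_i,y_i:1\le i\le r\}$ and $V_2=L\cup L'$. We apply Lemma~\ref{network} to $G^*=G[W\cup V_1\cup V_2]$ with $s=\lfloor2\delta n\rfloor$. As $n/25\le|G^*|\le\nu$, we have $s\le|G^*|/10^4$ and $|V_1|=|V_2|=2r\le|G^*|/(K\log^3|G^*|)$. By (A2), there is an edge between any two disjoint $s$-sets of $G^*$. A set $U\subseteq V(G^*)$ with $|U|\le2s$ has at least $100|U|$ neighbors in $W$. This is (R2) if $|U|\le m$, and otherwise (A2) gives $|N(U)\cap W|\ge|W|-\delta n-|U|\ge200s$.

We obtain a set $Q\subseteq W$. The paths in Lemma~\ref{network} each have $h=|Q|/(2r)$ interior vertices, and $2h\le n/(16r)\le\ell/8$. Put $t=\ell-2h$, so $\ell/2\le t\le\ell$. Exactly $r\ell-2rh=rt$ vertices of $A\cup E$ lie outside $V(F)\cup Q$.

\medskip\noindent\textbf{Step 3: layers.}
We partition these $rt$ vertices into layers $L_1,\dots,L_t$ of size $r$. Keep only the sets $R_1,\dots,R_{t-1},R_\ell$, and rename the last one $R_t$. Let $L_1=L$ and $L_t=L'$, and put $R_i$ into $L_i$ for $1<i<t$. Among $L_2,\dots,L_{t-1}$ choose at least $t/4$ disjoint triples of consecutive layers, and distribute the cherries evenly between the triples. Each triple receives at most $\lceil4\delta n/t\rceil\le r/10$ cherries. Put the three vertices of each cherry, in their order along the path, into the three layers of its triple. By (R1) no layer is overfull. Distribute the remaining vertices, which all lie in $A$, so that every layer has size $r$.

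We claim that for each $i<t$, the cherry edges between $L_i$ and $L_{i+1}$ extend to a perfect matching between these layers. Deleting the ends of these edges leaves sets $U\supseteq R_i$ and $U'\supseteq R_{i+1}$ of the same size $r'\le r$. Both lie in $A$, because the center of a cherry has a cherry edge to each adjacent layer. If there is no perfect matching between $U$ and $U'$, then Hall's theorem gives $S\subseteq U$ and $S'\subseteq U'$ with $|S|+|S'|=r'+1$ and no edge between them. By symmetry suppose that $|S|\le|S'|$, so $|S|\le0.7r$. By (R2) and (R3), $S$ has at least $|S|$ neighbors in $U'$. But $|U'\setminus S'|=|S|-1$, which proves the claim.

These perfect matchings form $r$ disjoint paths of $t$ vertices each. Say that the $i$th runs from $a_i\in L$ to $b_i\in L'$. Apply the property of $Q$ with $\psi(x_i)=a_i$ and $\psi(y_i)=b_i$. We obtain disjoint paths from $x_i$ to $y_i$, each with $h+t+h=\ell$ interior vertices, all outside $F$. Together with $F$ they form a copy of $T$, a contradiction.
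\end{proof}

\subsection{Trees with many stems}

It remains to remove the assumption on stems. We do this by cutting off layers of leaves and restoring them by matchings, a method also used for random graphs in \cite{CLZ}.

\begin{proof}[Proof of Theorem~\ref{rich}]
Let $\nu=|G|$, and take the constant of the theorem to be twice the one in Proposition~\ref{paths}. By Lemma~\ref{leaves}, we may assume that $T$ has fewer than $13\Delta m\le\eps n/2$ leaves. The same then holds for its subtrees.

Put $q=\lceil\eps n/(2\ell)\rceil$ and $T_0=T$. As long as $T_i$ has at least $n/2$ vertices and at least $q$ stems, form $T_{i+1}$ by deleting one leaf at each of $q$ stems. Let $T_j$ be the last tree obtained. Thus $|T_i|=n-iq$ for $i\le j$, and either $|T_j|<n/2$ or $T_j$ has at most $\eps|T_j|/\ell$ stems. If $j=0$ we are done by Proposition~\ref{paths}, so suppose that $j\ge1$.

Take $X$ from Lemma~\ref{clean} with $d=n/(4m)$, and let $G'=G-X$. For each $m$-set $S$ of $G'$ fix $B_S\subseteq N_{G'}[S]$ of size $n-m$. Choose disjoint sets $R_1,\dots,R_j$ by independently putting each vertex of $G'$ in each $R_i$ with probability $q/(4n)$. By (\ref{large}), $q/(m\log\nu)$ is large. So Lemma~\ref{chernoff} gives an outcome in which, for every $i$ and every $S\subseteq V(G')$,
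\begin{equation}\label{layers}
|N(S)\cap R_i|\ge|S|\quad\text{if }|S|\le m,\qquad\qquad|B_S\cap R_i|\le q/2\quad\text{if }|S|=m.
\end{equation}
Let $G_0=G$, and let $G_i=G'-(R_1\cup\dots\cup R_i)$ for $1\le i\le j$. For every $m$-set $S$ of $G'$ and every $i\ge1$, we have
\begin{equation}\label{count}
|N_G[S]\cap V(G_i)|\ge n-m-iq/2\ge|T_i|.
\end{equation}
The bound $|N_G[S]\cap V(G_0)|\ge|T_0|$ also holds, because $G$ is $(m,n)$-rich.

By (\ref{count}), $G_j$ is $(m,|T_j|+jq/2-m)$-rich. If $|T_j|<n/2$, then $jq/2-m\ge13\Delta m$, and $G_j$ contains $T_j$ by Lemma~\ref{leaves}. Otherwise it does so by Proposition~\ref{paths}.

Now suppose that $T_i$ is embedded in $G_i$, where $i\ge1$. Let $S$ be a subset of the $q$ vertices at which leaves must be added to obtain $T_{i-1}$. If $|S|\le m$, then by (\ref{layers}) it has at least $|S|$ neighbors in $R_i$, and these are unused vertices of $G_{i-1}$. If $|S|>m$, then it has at least $|T_{i-1}|-|T_i|=q$ unused neighbors in $G_{i-1}$. By Hall's theorem $T_{i-1}$ embeds in $G_{i-1}$. After $j$ such steps we have a copy of $T$ in $G$.
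\end{proof}

\section{Lower bounds and complete bipartite graphs}\label{bip}

The random construction in \cite{MPY} excludes a tree by keeping all degrees small. We gain a logarithmic factor by excluding its small dominating set instead.

\begin{proposition}\label{lower}
There is an absolute constant $C$ such that for all $m\ge10$ and $n\ge Cm$, some $n$-vertex tree of maximum degree at most $21n/m$ is not $K^k_m$-good for any $k\ge2$.
\end{proposition}

\begin{proof}
Let $s=\lfloor m/10\rfloor\ge m/20$. Form $T$ from a path on $s$ vertices by attaching $n-s$ leaves as evenly as possible. Its maximum degree is at most $n/s+2\le21n/m$.

Put $\nu=n+m-1$ and $D=\nu/m$. Let $G_0$ be a random graph on $\nu$ vertices in which each pair is independently a non-edge with probability $\theta=(eD)^{-3/m}$. The expected number of copies of $K_{m,m}$ in $G_0^c$ is at most $\binom\nu m^2\theta^{m^2}\le(eD)^{-m}$. For an $s$-set $S$, the number of vertices outside $N[S]$ is binomial with mean
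\[ (\nu-s)\theta^s\ge\tfrac12\nu(eD)^{-3/10}\ge m\sqrt D, \]
as $D$ is large. So it is less than $m$ with probability at most $e^{-m\sqrt D/8}$. There are at most $(eD)^m$ choices of $S$. Hence we can fix $G_0$ so that $G_0^c$ has no $K_{m,m}$ and $|N[S]|\le n-1$ for every $s$-set $S$. Since $T$ is dominated by $s$ vertices, $G_0$ does not contain $T$.

Add $k-2$ disjoint copies of $K_{n-1}$ to $G_0$. The resulting graph has $(k-1)(n-1)+m$ vertices and no copy of $T$. If its complement contained $K^k_m$, then each clique would meet at most one part, so two parts would lie entirely in $G_0$. This is impossible.
\end{proof}

Corollary~\ref{threshold} follows from Theorem~\ref{main} and Proposition~\ref{lower}, its upper bound being trivial for $m<10$.

\begin{proof}[Proof of Theorem~\ref{order}]
The lower bound uses the construction of \cite{MPY}. Clearly $R(T,K_{m,m})\ge n$. Put $\nu=\lfloor m\Delta/(32\log\Delta)\rfloor$. We show that $R(T,K_{m,m})>\nu$, and may assume that $\nu\ge\max\{n,2m\}$. Take a random graph on $2\nu$ vertices with edge probability $p=\Delta/(8\nu)$. By two applications of Markov's inequality, with probability at least $1/2$ at most $\nu$ vertices have degree at least $\Delta$. The expected number of copies of $K_{m,m}$ in the complement is at most $(2e\nu/m)^{2m}e^{-pm^2}\le\Delta^{-2m}\le1/4$. So some graph on $\nu$ vertices has maximum degree less than $\Delta$ and no $K_{m,m}$ in its complement.

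For the upper bound, assume that $\eta\le1$ and put $\beta=\eta/30$. Choose $\Delta_0$ large in terms of $\beta$, and then $C$ large in terms of both. Let $G$ have $\nu=\lceil(1+\eta)n+Cm\Delta/\log\Delta\rceil$ vertices and no $K_{m,m}$ in its complement. It is enough to show that $G$ contains $T$. If $\Delta\le\Delta_0$, then $G$ is $(m,n+13\Delta m)$-rich and Lemma~\ref{leaves} applies. So let $\Delta>\Delta_0$.

Put $s=\max\{1,\lfloor\beta\nu/\Delta\rfloor\}\ge\beta\nu/(2\Delta)$. Let $S_1,\dots,S_t$ be a maximal family of disjoint $s$-sets with $|N[S_i]|\le(1-\beta)\nu$. Suppose first that $ts\le\beta\nu$. Deleting these sets leaves an $(s,(1-2\beta)\nu)$-rich graph, and $(1-2\beta)\nu\ge n+13\beta\nu$. If $s=1$, this graph has minimum degree at least $n-1$, so it contains $T$. If $s>1$, then $13\Delta s\le13\beta\nu$, so it contains $T$ by Lemma~\ref{leaves}.

Now suppose that $ts>\beta\nu$. As $\nu>\Delta$, this gives $t\ge\beta\Delta$. Let
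\[ j=\Big\lceil\frac ms\Big\rceil\le1+\frac{2\log\Delta}{\beta C}\le\frac{\beta t}2. \]
We count as in the K\H{o}v\'ari--S\'os--Tur\'an theorem. For a vertex $v$, let $a(v)$ be the number of $i$ with $v\notin N[S_i]$. The average of $a(v)$ is at least $\beta t$. Choose $j$ of the sets uniformly at random, and let $S$ be their union. By convexity, the expected number of vertices outside $N[S]$ is
\[ \sum_v\frac{\binom{a(v)}j}{\binom tj}\ge\sum_v\Big(\frac{\max\{a(v)-j,0\}}t\Big)^j\ge\nu\Big(\frac\beta2\Big)^j\ge\frac{\beta\nu}{2\sqrt\Delta}\ge m. \]
Since $|S|\ge m$, the complement of $G$ contains $K_{m,m}$, a contradiction.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} gives the correct order of the goodness threshold when $\Delta\ge\log^4|H|$, and \cite{MPY} gives it when $\Delta$ and $k$ are fixed. We expect the same answer in the range between them.

\begin{conjecture}
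Theorem~\ref{main} holds under the assumption $|T|\ge C\Delta m$, and Theorem~\ref{rich} holds under the assumption $n\ge C\Delta m$.
\end{conjecture}

Three of our four logarithms come from Lemma~\ref{network}, and the fourth from the union bound in Lemma~\ref{chernoff}. Shorter linking structures, such as those found for random graphs in \cite{CLZ}, would lower the exponent if they were available in general expanders. Removing the term altogether seems to need a different way of completing the embedding.

It would also be interesting to know whether Theorem~\ref{order} extends to more parts, that is, whether $R(T,K^k_m)=O_k(n+m\Delta/\log\Delta)$ for all trees $T$.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{online}]
Form a bipartite graph whose left class consists of $\Delta$ copies of each vertex of $G$ and whose right class is $R$, joining each copy of $v$ to the neighbors of $v$ in $R$. Write $\Gamma(U)$ for the neighborhood of a left set $U$, and put $s=\Delta m$. The hypothesis implies that $|\Gamma(U)|\ge2|U|$ whenever $|U|\le2s$. It is enough to match up to $s$ left vertices as they are revealed.

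Let $Z$ be the set of right vertices matched so far, and let $f(U)=|\Gamma(U)\setminus Z|-|U|$. We maintain that $f(U)\ge0$ for every set $U$ of at most $2s$ unmatched left vertices. This is true initially. Suppose that $u$ is revealed while $|Z|<s$. Call such a set $U$ \emph{tight} if $u\notin U$ and $f(U)=0$. A tight set satisfies $|U|\ge2|U|-|Z|$, so $|U|<s$. As $f$ is submodular, the union of two tight sets is tight. Hence the union $U^*$ of all tight sets is tight. Since $f(U^*\cup\{u\})\ge0$, the vertex $u$ has a neighbor outside $Z\cup\Gamma(U^*)$, and we match it there. This does not change $f$ on tight sets and lowers it by at most one on the others, so the condition is preserved.
\end{proof}

\end{document}
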